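# A bin-free complexity measure of extreme events: sharp bounds and a universal trend

Claude

*Autonomous unpublished manuscript*

## Abstract

The product of the Shannon entropy and the disequilibrium of a histogram of peaks has been proposed as a complexity measure of extreme events. Its support is numerical, and its value depends on the number of bins. We prove that, for any number of bins, every value of that measure is also taken by a signal without extreme events. We then construct an entropy–disequilibrium product with no adjustable parameter and find its exact maximum over signals that stay within $d$ standard deviations of their mean. For one-sided extremes, the new measure diverges if and only if the extremes carry asymptotically all of the variance. When the nominal oscillation is narrow, it rises, peaks and falls along a single curve, $te^{-t}$. We establish this law for an exactly solvable interior crisis and for noisy Pomeau–Manneville intermittency in any dimension.

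> A complexity measure of extreme events should give one number for one signal, and a large value should imply that extreme events occur. Measures based on a histogram of peak heights depend on the bins and can be largest when no event is extreme. We take the peaks themselves as the states and weight each by its distance from the mean. Entropy times disequilibrium then meets both requirements, and its trend across two common routes to extremes can be proved.

## I. Introduction

Extreme events are occasional large excursions from the nominal behavior of a system. They occur in oceans, lasers, circuits and neuron models [1,2]. A peak is usually called extreme if it lies more than $d$ standard deviations from the mean, with $d$ between 4 and 8. Two frequent routes to such events are Pomeau–Manneville (PM) intermittency [3] and interior crisis [4].

Classical complexity measures were designed to separate chaos from order. Permutation entropy [5] is unchanged by monotone distortions of a signal, so it cannot see the size of an event. The measure of López-Ruiz, Mancini and Calbet (LMC) [6] multiplies an entropy by a distance from equiprobability. Das et al. [7] applied it to the histogram of peaks in three models. They observed that it rises at the onset of extremes, reaches a maximum and then declines, and they proposed that this trend is generic. They also noted that the values depend on the bins, and left open the construction of a unique quantitative measure. Later proposals include a cumulative entropy for detecting extremes [8] and the variance of the information content [9]. To our knowledge, none comes with a theorem relating its value to the presence of extremes.

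We address three questions. Can a complexity be defined without bins or thresholds? Does a large value then guarantee extreme events? Can the common trend of the two routes be proved? Section II defines the measure and Sec. III answers the other two questions. Appendix B shows that the histogram measure gives no such guarantee.

The ingredients of the definition are known. Exponentiating the entropy in the LMC product is due to Catalán, Garay and López-Ruiz [10], and the result is closely related to the structural entropy of Pipek and Varga [11]. Normalized amplitudes serve as probabilities in sparsity measures [12] and in machine diagnostics [13]. Our contribution is to apply this combination to the deviations of the peaks and to prove the theorems below.

## II. Complexity Measure

Let $x_1,\dots,x_n$ be the peaks of a signal, with mean $\mu$ and standard deviation $\sigma$. A peak is *$d$-extreme* if $|x_i-\mu|>d\sigma$. Reference [7] divides the range of the peaks into $m$ equal bins, with frequencies $P_j$, and uses

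$$C_m=S_mD_m,\qquad S_m=-\frac{\sum_jP_j\ln P_j}{\ln m},\qquad D_m=\frac m{m-1}\sum_j\Big(P_j-\frac1m\Big)^2. \tag{1}$$

We instead assign a probability to each peak,

$$p_i=\frac{a_i}{nM},\qquad a_i=|x_i-\mu|,\qquad M=\langle a\rangle,$$

where $\langle\cdot\rangle$ is the average over peaks. The normalized entropy, the disequilibrium and the complexity are

$$S=\frac1n\,e^{-\sum_ip_i\ln p_i},\qquad D=n\sum_i\Big(p_i-\frac1n\Big)^2,\qquad \mathcal C=SD. \tag{2}$$

For a period-1 signal we set $\mathcal C=0$.

Put $W=a/M$, and let $G=\exp(\langle a\ln a\rangle/M)$ be the geometric mean of the deviations with weights $p_i$. Jensen's inequality gives $M\le G\le\sigma^2/M$. Substitution in (2) gives

$$S=e^{-\langle W\ln W\rangle}=\frac MG,\qquad D=\langle(W-1)^2\rangle=\frac{\sigma^2}{M^2}-1,\qquad \mathcal C=\frac{\sigma^2-M^2}{MG}. \tag{3}$$

Thus $\mathcal C$ depends only on the distribution of the peak height $X$, and not on its origin or unit. We use (3) for every bounded distribution, including discrete and fractal ones. Uniformly distributed peaks, for example, have $\mathcal C=\sqrt e/6\approx0.27$.

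The function $a\ln a$ is continuous. Hence, if the empirical distributions of a bounded signal converge weakly to a nonconstant limit, $\mathcal C$ converges to its value at that limit. An attractor with a natural measure and nonconstant peaks therefore has a single value of $\mathcal C$.

Below, $c$ denotes positive constants that may change from line to line. We write $f\asymp g$ if $f/g$ lies between two positive constants. All constants depend only on the fixed data in the hypotheses.

## III. Results

### A. Extreme and non-extreme signals

We begin with a moment inequality of Chebyshev–Markov type, proved by the classical interpolation method [14] (see also [15]).

**Lemma 1.** *Let $0\le W\le b$ have mean $1$ and variance $D>0$. Put*

$$s=1-\frac D{b-1},\qquad \omega=\frac D{D+(b-1)^2}.$$

*Then $s\ge0$ and*

$$\langle W\ln W\rangle\ \ge\ \Phi(D,b):=\omega\, b\ln b+(1-\omega)\,s\ln s.$$

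*Equality holds for the variable that equals $b$ with probability $\omega$ and $s$ otherwise.*

*Proof.* The inequality $\langle W(b-W)\rangle\ge0$ gives $1+D\le b$, so $s\ge0$. If $s=0$, then $W\in\{0,b\}$ and equality holds.

Otherwise, let $Q$ be the quadratic that is tangent to $x\ln x$ at $s$ and equal to it at $b$. The third derivative of $x\ln x$ is negative. By the Hermite remainder formula, $x\ln x-Q(x)$ has the sign of $(x-s)^2(b-x)$, so it is nonnegative on $[0,b]$. The two-valued variable also has mean $1$ and variance $D$. Hence $\langle W\ln W\rangle\ge\langle Q(W)\rangle=\Phi(D,b)$. ∎

We set $\Phi(0,b)=0$.

**Theorem 1.** *Let $d>1$ and let the peaks be nonconstant.*

*(i) If no peak is $d$-extreme, then*

$$\mathcal C\le\Gamma(d):=\max_{0\le D\le d^2-1}D\,e^{-\Phi(D,\,d\sqrt{1+D})}\le\frac{(d^2-1)^2}{e\,(2d^2\ln d-d^2+1)}. \tag{4}$$

*The value $\Gamma(d)$ is attained.*

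*(ii) The $d$-extreme peaks carry at least the fraction $1-d/\sqrt{1+\mathcal C}$ of the variance.*

*(iii) Suppose the peaks below the mean carry the fraction $\nu$ of the variance, and put $r=2\sqrt{\nu(1-\nu)}$. Then $\mathcal C\ge 1/r-r$, with equality for two-valued signals.*

*Proof.* (i) By (3), the hypothesis says that $W\le b:=d\sqrt{1+D}$. Since $1+D\le b$, we have $D\le d^2-1$ and $b\le d^2$. Lemma 1 gives $\mathcal C\le\Gamma(d)$.

To attain this bound, take the two-valued $W$ at the maximizing $D$ and let $X=\pm W$ with an independent fair sign. Then $\mu=0$, $M=1$ and $\max|X|=d\sigma$.

For the explicit bound, observe that

$$J(x)=\frac{x\ln x-x+1}{(x-1)^2}=\int_0^1\frac{(1-y)\,dy}{1+y(x-1)}$$

decreases in $x$. Therefore $\langle W\ln W\rangle\ge DJ(d^2)$ and $\mathcal C\le De^{-DJ(d^2)}\le 1/(eJ(d^2))$.

(ii) The other peaks contribute at most $d\sigma M$ to $\sigma^2$. Moreover $M/\sigma=(1+D)^{-1/2}$ and $\mathcal C\le D$.

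(iii) Put $\sigma_-^2=\nu\sigma^2$ and $\sigma_+^2=(1-\nu)\sigma^2$. Each side of the mean contributes $M/2$ to $M$. On each side, the weighted geometric mean of $a$ is at most its weighted arithmetic mean $2\sigma_\pm^2/M$. Hence $MG\le2\sigma_+\sigma_-=r\sigma^2$.

By the Cauchy–Schwarz inequality, the two sides have probabilities at least $M^2/(4\sigma_\pm^2)$. Adding these gives $M^2\le r^2\sigma^2$. Now use (3). Every step is an equality for a two-valued signal. ∎

By (4), the values $\mathcal C\ge2.82$, $4.80$ and $7.19$ guarantee events beyond $4\sigma$, $6\sigma$ and $8\sigma$, respectively. This holds for every system and every record length. For one-sided extremes there is a converse.

**Corollary 1.** *Consider a sequence of signals with no peak below $\mu-d_0\sigma$, where $d_0$ is fixed. Then $\mathcal C\to\infty$ if and only if, for every $d$, the fraction of the variance carried by peaks above $\mu+d\sigma$ tends to one.*

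*Proof.* If $\mathcal C\to\infty$, apply (ii) with $d\ge d_0$. Conversely, the condition forces $\nu\to0$, and (iii) applies. ∎

### B. A common trend

Both routes produce a narrow nominal band interrupted by bursts. Place the origin in the band and fix a small $\delta$. The peaks with $|X|\le\delta$ form the *core*, and the others are *burst peaks*. Write $L=\ln(1/\delta)$.

Let $Y$ be $X/\delta$ conditioned on the core, and let $M_0$ and $G_0$ be the values of $M$ and $G$ for $Y$. Let $\langle\cdot\rangle_b$ denote an average in which the core peaks are counted as zero. Define

$$q=\langle|X|\rangle_b,\qquad V=\langle X^2\rangle_b,\qquad I=\big\langle|X|\ln(|X|/\delta)\big\rangle_b.$$

We make two assumptions, with a fixed $A\ge1$.

**(H1)** $|X|\le A$, the core has probability at least $1/A$, and $M_0\ge1/A$.

**(H2)** $I\ge qL/A>0$.

The first says that the core really has width of order $\delta$. The second says that the amplitude-weighted geometric mean of the burst peaks is at least $\delta^{1-1/A}$. Nothing is assumed about smoothness or temporal correlations.

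**Theorem 2.** *As $\delta\to0$, uniformly over all distributions satisfying (H1) and (H2),*

$$\mathcal C=\mathcal C_*\big(te^{-t}+o(1)\big),\qquad t=\frac I{\delta M_0},\qquad \mathcal C_*=\frac V{\delta IG_0}\ge\frac{\delta^{-1/A}}{4L}. \tag{5}$$

The variable $t$ is proportional to the burst rate when the shapes of the core and the bursts are held fixed, while $\mathcal C_*$ is then constant. The complexity thus rises, peaks at $t=1$ and declines. Since $\mathcal C_*\to\infty$, Theorem 1 places the maximum inside the extreme regime for every fixed $d$.

*Proof.* Jensen's inequality gives $V/q\ge\delta e^{I/q}\ge\delta^{1-1/A}$. For small $\delta$ we also have $I\le2qL$ and $1/A\le M_0\le G_0\le2$. The bound on $\mathcal C_*$ follows. Now fix $T\ge1$.

*Case $t\le T$.* Here $I=O(\delta)$, so $q=O(\delta/L)$ by (H2). The burst probability is at most $q/\delta=o(1)$, and $\mu=\delta\langle Y\rangle+o(\delta)$. By uniform continuity, the core contributes $\delta(M_0+o(1))$ to $M$ and $\delta(M_0\ln G_0+o(1))$ to $\langle a\ln(a/\delta)\rangle$.

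For a burst peak, $|\mu|\le2\delta$ implies

$$a\le3|X|,\qquad \big|a\ln(a/\delta)-|X|\ln(|X|/\delta)\big|\le c|X|.$$

The bursts therefore contribute $O(q)$ and $I+O(q)$ to the same two averages. It follows that

$$M=\delta M_0(1+o(1)),\qquad G=\delta G_0e^{t}(1+o(1)),\qquad \sigma^2-M^2=V+O(\delta^2).$$

Since $V/(\delta^2M_0G_0)=\mathcal C_*t$, Eq. (3) yields $\mathcal C=\mathcal C_*te^{-t}(1+o(1))+O(1)$. This is (5).

*Case $t>T$.* We first show that $M\asymp\delta+q$. The upper bound is $M\le2\langle|X|\rangle\le2(\delta+q)$. Any constant is at mean distance at least $M_0/2$ from $Y$, so the core gives $M\ge\delta/(2A^2)$. For an independent copy $X'$, pairs of one core peak and one burst peak give

$$2M\ge\langle|X-X'|\rangle\ge2(q-\delta)/A.$$

Together these prove the lower bound.

Next, $V/\delta^2=\mathcal C_*tM_0G_0\ge1$ for small $\delta$. Hence $\sigma^2\le2V$ and

$$\frac{\mathcal C}{\mathcal C_*}\le\frac{4\delta I}{MG}. \tag{6}$$

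If $q\ge\delta L^2$, then $G\ge M\ge cq$ and $I\le2qL$, so (6) is $O(1/L)$.

If $q<\delta L^2$, then $|\mu|\le2\delta L^2$. Peaks with $|X|>4\delta L^2$ have $a\ge|X|/2$, and hence $a\ln(a/\delta)\ge\frac14|X|\ln(|X|/\delta)$. The other burst peaks contribute at most $q\ln(4L^2)\le I/2$ to $I$. Since $a\ln(a/\delta)\ge-\delta$ always holds, we obtain

$$\langle a\ln(a/\delta)\rangle\ge I/8-\delta.$$

With $y=I/(\delta+q)$ this gives $G\ge c\,\delta e^{y/16}$, so (6) is at most $c\,ye^{-y/16}$. Finally, $y\ge\min(t,L)/(2A)$. Both $\mathcal C/\mathcal C_*$ and $te^{-t}$ are therefore arbitrarily small when $T$ is large and $\delta$ is small. Letting $\delta\to0$ and then $T\to\infty$ completes the proof. ∎

When the core and the bursts have the same mean, as in symmetric systems, unimodality needs no small parameter.

**Proposition 1.** *Mix two nonconstant distributions with the same mean in proportions $1-\eta$ and $\eta$. Then $\mathcal C$ is unimodal in $\eta$: it never falls and then rises again.*

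*Proof.* Let $M'$ and $M''$ be the two mean deviations. The quantity $\varphi=\eta M''/M$ increases with $\eta$. Each of $\sigma^2/M$, $\ln G$ and $1/M$ is affine in $\varphi$. Hence $M$ is convex in $\varphi$, and $\ln\mathcal C=\ln(\sigma^2/M-M)-\ln G$ is concave in $\varphi$. ∎

### C. Interior crisis

Suppose the bursts have order-one size, in the sense that $\big\langle|X|\,\big|\ln|X|\big|\big\rangle_b=O(q)$. This holds if the deviation changes geometrically at the ends of each burst and is of order one in between. Then $I=qL+O(q)$ and $V\asymp q$, so (H2) holds. Under (H1), Theorem 2 applies with

$$t=\frac{qL}{\delta M_0}(1+o(1)),\qquad \mathcal C_*\asymp\frac1{\delta L}.$$

If the burst rate follows the crisis law $q\propto\varepsilon^\gamma$ [4], where $\varepsilon$ is the distance from the crisis, the rise and fall are governed by $t\propto\varepsilon^\gamma$.

All of these conditions can be verified in the following return map for successive peaks:

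$$f(x)=\begin{cases}2(1+\varepsilon)(x+\delta)-\delta,&-\delta\le x<-\delta/2,\\ 2x,&-\delta/2\le x<1/2,\\ 2(1+\delta)(x-\tfrac12)-\delta,&1/2\le x<1.\end{cases} \tag{7}$$

For small $\varepsilon<0$ the chaotic attractor lies in $[-\delta,\varepsilon\delta]$. At $\varepsilon=0$ it meets the repelling fixed point $0$, and for $\varepsilon>0$ it fills the whole interval.

**Theorem 3.** *For $0<\varepsilon\le\sqrt\delta$, almost all orbits of (7) have the same peak distribution. As $\delta\to0$, the following statements hold.*

*(i) Uniformly in this range of $\varepsilon$,*

$$\mathcal C=\frac{4\sqrt e}{3\delta L}\Big(\frac\varepsilon{\varepsilon_*}\,e^{-\varepsilon/\varepsilon_*}+o(1)\Big),\qquad \varepsilon_*=\frac{\delta^2}{2L}.$$

*At $\varepsilon_*$ the highest peaks lie $(1+o(1))\sqrt{6L/\delta}$ standard deviations above the mean.*

*(ii) For any fixed $m\ge2$, $C_m\to0$ at $\varepsilon=\varepsilon_*$. For small $\delta$, the signal at $\varepsilon=\delta/4$ has no $4$-extreme peak, yet its $C_m$ exceeds that of every signal in this range that has one.*

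*Proof.* Put $\eta=\varepsilon/(\delta+\varepsilon)$, and let $U$ denote a uniform distribution. Appendix A proves uniqueness and shows that, uniformly in $\varepsilon$, the peak distribution is within $o(1)$ in total variation of

$$(1-\eta)\,U[-\delta,0]+\eta\,U[0,1]. \tag{8}$$

It also shows that $Y$ tends to $U[-1,0]$ and that

$$(q,V,I)=\Big(\frac\eta2,\frac\eta3,\frac{\eta L}2\Big)(1+o(1)). \tag{9}$$

(i) We have $M_0\to1/4$ and $G_0\to1/(2\sqrt e)$. For $\varepsilon\le\delta$, (H1) and (H2) hold, and

$$\mathcal C_*=\frac{4\sqrt e}{3\delta L}(1+o(1)),\qquad t=\frac{2\eta L}\delta(1+o(1)).$$

The ratio of $t$ to $\varepsilon/\varepsilon_*$ stays between positive constants and tends to one when $t$ is bounded. So $te^{-t}$ may be evaluated at $\varepsilon/\varepsilon_*$ with an error $o(1)$.

For $\varepsilon>\delta$, Eq. (8) gives $M\ge c$. Then $\mathcal C\le D=O(1)$, and the formula still holds. At $\varepsilon_*$ we have $\mu=o(1)$ and $\sigma^2=V+O(\delta^2)=(1+o(1))\,\delta/(6L)$.

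(ii) By (8), $C_m$ converges uniformly to the function $c_m(\eta)$ of Appendix B. That function vanishes at $0$ and increases strictly on $[0,1/5]$. At $\varepsilon_*$ we have $\eta\to0$, which gives the first claim.

By (8) and (B1), for small $\delta$ a $4$-extreme peak can occur only if $\eta<0.19$. The parameter $\varepsilon=\delta/4$ has $\eta=1/5$, and $c_m(1/5)>c_m(0.19)$. ∎

The first claim in (ii) extends to every continuous function of the $m$-bin histogram that vanishes when one bin holds all the mass. This includes the binned measure of Ref. [9].

### D. Pomeau–Manneville intermittency

Consider a period-1 orbit that disappears in a generic saddle-node bifurcation, with its other multipliers inside the unit circle. This is type-I intermittency, and the dimension is arbitrary. We assume the usual local form of the Poincaré map [16]. In a small box $|u|\le\rho$, $|z|\le\rho$,

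$$\begin{aligned}u_{n+1}-u_n&=(\varepsilon+u_n^2)\big(1+O(|u_n|+\varepsilon)\big),\\ |z_{n+1}|&\le\lambda|z_n|,\\ x_n&=u_n+O(u_n^2+|z_n|+\varepsilon).\end{aligned} \tag{10}$$

Here $\lambda<1$, $\varepsilon>0$ is small, and $x_n$ is the peak height measured from the vanished orbit. The fixed number $\rho$ is small relative to the constants in (10).

A *passage* is a maximal run of iterates in the box, and $u_0$ denotes its first value of $u$. We consider records made of whole passages and the peaks between them, and long-time limits of such records. The only global assumption concerns reinjection.

**(R)** All peaks satisfy $|x_n|\le A$. On average there are at most $A$ peaks outside the box per passage. A fraction $\theta\ge1/A$ of the passages start at $u_0<0$, and the mean of $\ln(\rho/|u_0|)$ is at most $A$.

For example, (R) holds for every orbit if the map returns it to $-\rho\le u\le-\rho/2$ within a bounded number of bounded peaks. Reinjection with a bounded density across the channel is also allowed. No ergodicity is required.

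**Theorem 4.** *Assume (10) and (R).*

*(i) As $\varepsilon\to0^+$,*

$$\mathcal C\asymp\frac{\varepsilon^{-1/4}}{\ln(1/\varepsilon)}.$$

*(ii) Suppose the peaks are observed as $X=x+\delta\xi$, where $\xi$ is independent noise with a fixed nonconstant distribution and $|\xi|\le1/2$. There is $c_0>0$ such that (5) holds uniformly for $0<\varepsilon\le c_0\delta^2$, with*

$$t\asymp\frac{\sqrt\varepsilon\,L^2}\delta,\qquad \mathcal C_*\asymp\frac1{\delta L^2}.$$

*In this range the complexity therefore peaks at $\varepsilon\asymp\delta^2/L^4$.*

Without noise, the complexity jumps at the transition from zero to arbitrarily large values and then decays. Small noise turns the jump into the curve found at the crisis.

The proof replaces sums over a passage by integrals. This device is standard [3,17], and rigorous occupation estimates for unimodal maps appear in [18]. We need it with an explicit error term.

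**Lemma 2.** *Let $N$ be the mean number of peaks per passage, including those outside the box. Then $N\asymp\varepsilon^{-1/2}$. If $\psi(0)=0$ and $\psi$ has Lipschitz constant $\Lambda$ on $[-A-1,A+1]$, then*

$$N\langle\psi(x)\rangle=\theta\int_{-\rho}^{\rho}\frac{\psi(u)\,du}{\varepsilon+u^2}+O(\Lambda). \tag{11}$$

*Proof.* By (10),

$$\int_{u_n}^{u_{n+1}}\frac{du}{\varepsilon+u^2}=1+O(|u_n|+\varepsilon).$$

The length of a passage is therefore comparable to the sum of these integrals. That sum is at most $\pi/\sqrt\varepsilon$, and it is at least $c/\sqrt\varepsilon$ if $u_0<0$. This gives $N\asymp\varepsilon^{-1/2}$.

Using $|\psi(u)|\le\Lambda|u|$, we also obtain

$$\psi(x_n)=\int_{u_n}^{u_{n+1}}\frac{\psi(u)\,du}{\varepsilon+u^2}+O\big(\Lambda(\varepsilon+u_n^2+|z_n|)\big).$$

Over a passage the errors sum to $O(\Lambda)$, because $\varepsilon+u_n^2\asymp u_{n+1}-u_n$ and $|z_n|$ decays geometrically. The passage thus contributes the integral from $u_0$ to $\rho$, plus $O(\Lambda)$.

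Up to an error $\Lambda\ln(\rho/|u_0|)$, that integral equals the one in (11) if $u_0<0$ and equals zero if $u_0>0$. Averaging with (R) proves (11). ∎

*Proof of Theorem 4.* A passage with $u_0<0$ is long, so $z$ is negligible at its last point, and there $x\ge\rho/4$. With (11), this gives $N\langle x^2\rangle\asymp1$.

For small $\delta\ge\sqrt\varepsilon$, put $\psi_\delta(x)=|x|\max\{0,\ln(|x|/\delta)\}$. Its Lipschitz constant is $O(L)$. The integral in (11) is $2\int_\delta^\rho\ln(u/\delta)\,du/u+O(1)$, so

$$N\langle\psi_\delta(x)\rangle=\theta L^2+O(L). \tag{12}$$

(i) Take $\delta=\sqrt\varepsilon$, so that $N\delta\asymp1$. Equation (11) with $\psi=x$ gives $N\mu=O(1)$. With $\psi=|x|$ it gives $N\langle|x|\rangle=2\theta L+O(1)$.

Replacing $|x|$ by $a=|x-\mu|$ changes the last quantity by $O(1)$ and changes (12) by $O(L)$. Moreover, $|a\ln(a/\delta)-\psi_\delta(a)|\le\delta$. Hence

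$$NM=2\theta L+O(1),\qquad N\langle a\ln(a/\delta)\rangle=\theta L^2+O(L).$$

It follows that $\ln(G/\delta)=L/2+O(1)$, so $G\asymp\varepsilon^{1/4}$. Also $M\asymp\sqrt\varepsilon\,L$ and $\sigma^2\asymp\sqrt\varepsilon$. Insert these in (3).

(ii) Let $\chi(x)=\min\{1,\max\{0,4|x|/\delta-1\}\}$, which equals one for $|x|\ge\delta/2$. Equation (11) gives $N\langle\chi\rangle=O(1/\delta)$. For small $c_0$, at least half of the peaks therefore have $|x|<\delta/2$. These belong to the core whatever the value of $\xi$. Independence of the noise then gives $M_0\ge c$, so (H1) holds with a larger constant.

A burst peak has $|x|>\delta/2$ and $|X|\le2|x|$. Applying (11) to $|x|\chi(x)$ gives $Nq=O(L)$. Since $|\psi_\delta(X)-\psi_\delta(x)|\le cL\delta\,\chi(x)$, Eq. (12) gives $NI=\theta L^2+O(L)$. So (H2) holds as well.

Finally, $NV\asymp1$ by the first paragraph of the proof. Theorem 2 now gives the stated $t$ and $\mathcal C_*$. ∎

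## IV. Conclusions

Weighting each peak by its distance from the mean turns the entropy–disequilibrium product into a parameter-free measure of extreme events. Signals without $d$-extreme peaks obey the optimal bound $\mathcal C\le\Gamma(d)$. For narrow cores, interior crisis and noisy type-I intermittency share the curve $te^{-t}$, and its maximum lies inside the extreme regime. The histogram measure can also show a maximum, as found in Ref. [7], but neither that maximum nor any threshold on its value implies extremes.

These results have limits. Theorem 2 is asymptotic, and its errors decay only logarithmically in general. A small value of $\mathcal C$ does not exclude extremes, for instance ones so rare that they carry little variance. We have not verified our hypotheses for the Liénard, Ikeda and Hindmarsh–Rose parameters of Ref. [7], and we report no simulations.

## Appendix A: Invariant density of the crisis map

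We construct the density by a series of Parry's type [19]. Let $b_n=f^n(\varepsilon\delta)$ and $\Lambda_n=(f^n)'(\varepsilon\delta)\ge2^n$, using right derivatives. Put

$$g=\sum_{n\ge0}\Lambda_n^{-1}\mathbf 1_{[-\delta,b_n)},\qquad B_1=\sum_{b_n\ge-\delta/2}\Lambda_n^{-1},\qquad B_2=\sum_{b_n\ge1/2}\Lambda_n^{-1}.$$

The first branch of $f$ has image $[-\delta,b_0)$, and the other two are onto. The transfer operator $\mathcal L$ therefore satisfies

$$\mathcal L\mathbf 1_{[-\delta,b)}=\frac{\mathbf 1_{[-\delta,f(b))}}{f'(b)}+[b\ge-\delta/2]\,\frac{\mathbf 1_{[-\delta,b_0)}}{2(1+\varepsilon)}+\frac{[b\ge1/2]}2,$$

where a bracket equals one if its condition holds and zero otherwise. For $h=g+\kappa$ with $\kappa$ constant, summation gives

$$\mathcal Lh-h=\Big(\frac{B_1+\kappa}{2(1+\varepsilon)}-1\Big)\mathbf 1_{[-\delta,b_0)}+\frac{B_2}2-\frac{\kappa\delta}{2(1+\delta)}.$$

Choose $\kappa=B_2(1+\delta)/\delta$, so that the constant term vanishes. The remaining coefficient must then vanish too, because $\mathcal L$ preserves integrals. Thus $h$ is invariant and $\kappa=2+2\varepsilon-B_1$.

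Let $k$ be the first index with $b_k\ge1/2$. For $n\le k$ we have $b_n=2^n\varepsilon\delta$ and $\Lambda_n=2^n$, so $2^{-k}\le2\varepsilon\delta$. Consequently $B_1$, and also $g$ on $[-\delta,0)$, lie in $[2-2\varepsilon\delta,2]$. For $x>0$,

$$g(x)\le\sum_{2^n\varepsilon\delta>x}2^{-n}\le2\min\{1,\varepsilon\delta/x\}.$$

Hence $\kappa\ge2\varepsilon$, so $h>0$, and

$$\frac{h(x)}2=\begin{cases}1+O(\varepsilon),&-\delta\le x<0,\\ \varepsilon(1+O(\delta))+O(\min\{1,\varepsilon\delta/x\}),&0<x<1.\end{cases}$$

For $\varepsilon\le\sqrt\delta$, the last error term has integral $o(\delta)$ and first moment $O(\varepsilon\delta)$. The total mass of $h/2$ is $(\delta+\varepsilon)(1+o(1))$. Normalizing and integrating gives (8), (9) and the limit of $Y$.

For uniqueness we use the following facts [20]. A piecewise linear expanding map with finitely many branches has finitely many ergodic invariant densities. Each is positive on some interval, and every invariant density is a convex combination of them.

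Under $f$, an interval grows until it has a discontinuity in its interior. Its next image then contains a right neighborhood of $-\delta$. Any two ergodic densities therefore overlap, so they coincide. Since $h>0$, Birkhoff's theorem applies to Lebesgue-almost every orbit.

## Appendix B: Dependence of the histogram measure on the bins

**Proposition 2.** *For every $m\ge2$, each value that $C_m$ can take, including its maximum, is taken by a signal with no $4$-extreme peak.*

*Proof.* Let $X_\eta$ equal $0$ with probability $1-\eta$ and be uniform on $[0,1]$ otherwise. Its largest squared deviation, in units of $\sigma^2$, is

$$\frac{3(2-\eta)^2}{\eta(4-3\eta)}<16\qquad\text{for }0.19\le\eta\le1. \tag{B1}$$

Indeed, the inequality is equivalent to $51\eta^2-76\eta+12<0$, which holds at both endpoints.

The histogram of $X_\eta$ has $P_1=1-\eta+\eta/m$ and all other entries $\eta/m$. With $H(\eta)$ its entropy, its complexity is

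$$c_m(\eta)=\frac{(1-\eta)^2H(\eta)}{\ln m}.$$

This function is log-concave because $H$ is concave. At $\eta=1/5$, with $y=(m-1)/(5m)$,

$$H'-\tfrac52H=\tfrac52\big[y\ln(5m)+(1+y)\ln(1-y)\big]\ge\tfrac52\,y\big[\ln10-\tfrac32\big]>0.$$

So $c_m$ increases strictly on $[0,1/5]$. Since $c_m(1)=0$, it takes all of its values on $[1/5,1]$.

It remains to recall that these histograms maximize the entropy at fixed disequilibrium [21]. This also follows from Lemma 1. For any histogram, the numbers $mP_j$ have mean $1$ and variance $(m-1)D_m$. By the Cauchy–Schwarz inequality they are at most $b=1+(m-1)\sqrt{D_m}$. The extremal variable of Lemma 1 then has $\omega=1/m$ and corresponds to $X_\eta$ with $\eta=1-\sqrt{D_m}$. Hence $C_m\le\max c_m$ for every signal. ∎

Whether $C_m$ shows a hump at all depends on the bins. Take the distribution $(1-\eta)U[0,\delta]+\eta U[0,1]$, with $k=m\delta$ an integer, and put $\alpha=\ln k/\ln m$. The entropy of its histogram exceeds $(1-\eta)\ln k+\eta\ln m$ by an amount between $0$ and $\ln2$. Therefore

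$$C_m=\frac{m-k}{k(m-1)}\,(1-\eta)^2\Big[\alpha+(1-\alpha)\eta+O\Big(\frac1{\ln m}\Big)\Big].$$

The derivative of the leading term has the sign of $1-3\alpha-3(1-\alpha)\eta$. This term has an interior maximum exactly when $\alpha<1/3$, that is, when $m<\delta^{-3/2}$. With finer bins it only decreases.

## Data Availability

No data were generated or analyzed.
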